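\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\title[Free covering translation groups]{A short proof that strong end sums of Whitehead manifolds have free covering translation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{abstract}
Myers proved that if a strong end sum of eventually end-irreducible Whitehead manifolds along a locally finite tree covers a 3-manifold, then the covering translations act freely on the tree and so form a free group. We give a short proof based on the loop and sphere theorems. It does not use the isotopy uniqueness of strong end sums, the Orbit Lemma, or the characterization of $\R^3$ by simple connectivity at infinity. It also shows that the tree need not be locally finite and that the summands need not be anannular at infinity.
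\end{abstract}

\maketitle

\section{Introduction}

A \textbf{Whitehead manifold} is a contractible, irreducible, open 3-manifold other than $\R^3$. Interest in the groups of covering translations of these manifolds arose from the conjecture, since settled by geometrization, that none of them covers a closed 3-manifold. Non-compact quotients do occur, and one can ask what their fundamental groups are. Myers \cite{genus} showed that Whitehead manifolds of genus one have no non-trivial covering translations, and Wright \cite{Wr} proved the same for all eventually end-irreducible ones. End sums of such manifolds can be infinite cyclic covering spaces \cite{TW,cover}. In \cite[Theorem 3.1]{free} Myers showed that for a ``strong'' end sum along a locally finite tree the covering translations act on the tree without fixing vertices, and hence form a free group.

This paper gives a simpler proof of that theorem, under weaker hypotheses (Theorem 3.1 below). We do not revisit the examples constructed in \cite{free}.

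The proof in \cite{free} has two parts. The action on the tree comes from the uniqueness of strong end sums up to ambient isotopy \cite[Theorem 4.3]{endsum} and a theorem of Winters on parallel planes \cite{Wi}. Fixed vertices are then excluded by combining the Orbit Lemma of \cite{Wr}, the Special Ratchet Lemma of \cite{TW}, and the Edwards--Wall characterization of $\R^3$ \cite{Ed,Wl}. Myers' later generalization to end reductions \cite{red} follows the same plan for the second part. Geoghegan and Guilbault \cite{GG} have given a short proof of Wright's theorem by means of mapping tori; it concerns manifolds which are themselves eventually end-irreducible.

We cite none of these results in the proof. Two observations take their place. The first is that, if $J$ is a suitable compact subset of a summand, then no proper surface can meet all the distant loops which are essential in the complement of $J$. This is a quick consequence of the sphere theorem. Applied to a summing plane it tells the summands apart, and applied to the boundary of a neighborhood of an orbit it excludes fixed vertices. The second is that planes do not have to be classified up to isotopy. To construct the action it is enough to follow one large circle on each plane.

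Several ingredients are borrowed. The relation $\preceq$ of Section 2 isolates the mechanism of the Ratchet Lemmas of \cite{Wr,TW}, and the downward induction in the last step of our proof is Wright's ratchet argument. See \cite{GGM} for a systematic study of the ``coaxial'' property which that argument establishes, and for the comparison of a space carrying a $\mathbf Z$-action with a model built on a line. Proposition 3.2 is a variant of the classical fact that a closed surface of positive genus is not the union of two open sets which are contractible in it. Proposition 3.4 follows the division into cases in the proof of \cite[Theorem 4.1]{endsum}. The case of infinite nesting, which is the hard one there and is the one requiring anannularity, becomes immediate here.

\section{Background Material}

We work in the PL category. This loses nothing, since by Moise's triangulation and uniqueness theorems \cite{Mo} a covering map $W\to M$ of 3-manifolds becomes PL after composition with a homeomorphism of $W$. A surface $F$ in a 3-manifold $N$ is \textbf{proper} if it is a closed subset and $F\cap\partial N=\partial F$. A \textbf{plane in $N$} is a proper surface homeomorphic to $\R^2$. Collars and bicollars are regular neighborhoods, and in particular closed subsets. A loop \textbf{dies} in a space if it is null-homotopic there.

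We use three classical theorems.
\begin{itemize}
\item \emph{Loop theorem} \cite[Chapters 4 and 6]{He}. If a loop in a proper two-sided surface $F\subseteq N$ dies in $N$ but not in $F$, then $F$ is compressible: there is a disk $\Delta\subseteq N$ with $\Delta\cap F=\partial\Delta$ such that $\partial\Delta$ bounds no disk in $F$.
\item \emph{Sphere theorem} \cite[Chapter 4]{He}. An orientable 3-manifold with $\pi_2\neq0$ contains an embedded 2-sphere which is not null-homotopic.
\item \emph{Monotone union theorem} \cite{Br}. An increasing union of open 3-cells is homeomorphic to $\R^3$.
\end{itemize}

An open 3-manifold $U$ is \textbf{eventually end-irreducible} if it is exhausted by compact, connected 3-manifolds $K_n\subseteq\inte K_{n+1}$, $n\geq0$, with every $\partial K_n$ incompressible in $U-\inte K_0$.

Let $\Gamma$ be a countable tree with an oriented Whitehead manifold assigned to each vertex $v$. From this manifold remove the interior of a regular neighborhood of a locally finite family of disjoint rays going to infinity, one for each edge at $v$. The remaining manifold $V_v$ has one boundary plane for each edge at $v$, and its interior $W_v$ is homeomorphic to the original manifold. For each edge $e=uv$ glue the corresponding boundary planes of $V_u$ and $V_v$, reversing orientation, to form the \textbf{summing plane} $E_e$. The resulting oriented open 3-manifold $W$ is an \textbf{end sum} along $\Gamma$. Let $\EE$ be the union of the summing planes. Since the $V_v$ and $E_e$ are contractible and $\Gamma$ is a tree, $W$ is contractible, and so are the two sides of each $E_e$. The usual innermost circle argument shows that $W$ is irreducible.

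A \textbf{partial plane} is a non-compact, simply connected surface which has boundary. The manifold $V_v$ is \textbf{strongly aplanar} if the following hold.
\begin{itemize}
\item[(A1)] Every plane in $V_v$ either bounds a copy of $\R^2\times[0,\infty)$ or cobounds a copy of $\R^2\times[0,1]$ with a subset of $\partial V_v$, this copy being closed in $V_v$.
\item[(A2)] Every proper surface in $V_v$ whose components are partial planes lies in some collar on $\partial V_v$.
\end{itemize}
In \cite{endsum,free} an end sum is called \textbf{strong} if the $V_v$ are strongly aplanar and two further conditions hold, namely non-degeneracy and anannularity at infinity. We shall not need these two. From now on $W$ is an end sum in which every $W_v$ is eventually end-irreducible and every $V_v$ is strongly aplanar.

For compact subsets $A$ and $B$ of $W$ write $A\preceq B$ if there is a compact set $R\supseteq A\cup B$ such that every loop in $W-R$ which dies in $W-B$ also dies in $W-A$. Write $A\sim B$ if $A\preceq B$ and $B\preceq A$. The relation $\preceq$ is transitive, is preserved by homeomorphisms of $W$, and holds when $A\subseteq B$. If $h$ is a homeomorphism with compact support, then $A\sim h(A)$, because $h$ fixes all loops outside its support.

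\begin{prop}
Each $W_v$ contains a compact, connected 3-manifold $J_v$ such that
\begin{enumerate}
\item $\pi_2(W-J_v)=0$, and
\item $A\preceq J_v$ for every compact subset $A$ of $W_v$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof:} Exhaust $W_v$ by manifolds $K_n$ as above. Since $W_v$ is not $\R^3$, some $K_m$ lies in no 3-ball in $W_v$. Let $J_v=K_m$. The inclusion $W_v-J_v\subseteq W-J_v$ is a homotopy equivalence, because $W-J_v$ is obtained from $V_v-J_v$ by attaching contractible spaces along its boundary planes.

A 2-sphere in $W_v-J_v$ bounds a ball in $W_v$. This ball does not contain the connected set $J_v$, so it misses $J_v$. The sphere theorem now gives (1).

For (2) choose $n>m$ with $A\subseteq\inte K_n$. By the loop theorem $\partial K_n$ is $\pi_1$-injective in $W_v-J_v$, hence in $W-J_v$. Suppose a loop in $W-K_n$ bounds a singular disk in $W-J_v$. Make the disk transverse to $\partial K_n$, and replace the subdisks bounded by the outermost circles of intersection with singular disks in $\partial K_n$. The new disk misses $A$. $\Box$

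\bigskip

We fix these $J_v$. For each edge $e=uv$ we also fix a compact, connected 3-manifold $L_e$ with
\[
J_u\cup J_v\subseteq L_e\subseteq W_u\cup E_e\cup W_v .
\]
Thus $J_v$ meets no summing plane, and $L_e$ meets only $E_e$.

Let $P$ be a plane in $W$ and $K$ a compact set. A \textbf{rim} of $P$ around $K$ is the boundary of a disk in $P$ whose interior contains $P\cap K$. Up to orientation, any two rims are homotopic in $P-K$. We say that $P$ \textbf{cuts} $K$ if its rims around $K$ do not die in $W-K$. There are rims outside any compact set. Hence cutting is unaffected if $K$ is moved by a homeomorphism with compact support, or if $P$ is moved by a small isotopy.

\begin{prop}
Let $K\subseteq W$ be a compact 3-manifold, and let $\PP$ be a union of summing planes, none of which cuts $K$. Then some homeomorphism with compact support moves $K$ off $\PP$.
\end{prop}

\noindent\textbf{Proof:} Move $K$ by such a homeomorphism so that $\partial K$ meets $\PP$ transversely in as few circles as possible. Suppose a component of $\PP$ still meets $K$. Its rim dies in $W-K$ but not in $\PP-K$. The loop theorem gives a disk $\Delta\subseteq W-K$ with $\Delta\cap\PP=\partial\Delta$ such that the disk $D\subseteq\PP$ bounded by $\partial\Delta$ meets $K$, and hence $\partial K$. The sphere $D\cup\Delta$ bounds a ball. This ball misses $\PP-D$, since no component of $\PP-D$ has compact closure. So an isotopy with compact support takes $\PP$ to $(\PP-D)\cup\Delta$. Applying its inverse to $K$ contradicts minimality. $\Box$

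\section{The General Result}

\begin{thm}
Let $W$ be an end sum of eventually end-irreducible Whitehead manifolds along a countable tree $\Gamma$, with every $V_v$ strongly aplanar. (This includes every strong end sum of such manifolds along a locally finite tree.) Suppose $W$ covers a 3-manifold $M$. Then $\pi_1(M)$ acts simplicially on $\Gamma$ with trivial vertex stabilizers. Consequently:
\begin{enumerate}
\item $\pi_1(M)$ is free;
\item $M$ is not closed;
\item $\pi_1(M)$ is cyclic if the set of ends of $\Gamma$ is countable;
\item $M=W$ if $\Gamma$ has finitely many ends and at least three.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} Let $G\cong\pi_1(M)$ be the group of covering translations. It is torsion-free, since $M$ is aspherical and finite dimensional. We begin by deriving (1)--(4) from the existence of the action.

(1) If $g\in G$ inverted an edge, then $g^2$ would fix a vertex, so $g$ would have order two. Thus $G$ acts freely on $\Gamma$ and is the fundamental group of the graph $\Gamma/G$. (2) Since $M$ is aspherical and $G$ is free, $H_3(M;\mathbf Z/2)=0$. (3) If $G$ is not cyclic, then $\Gamma/G$ has a finite connected subgraph of rank two. Its universal cover has uncountably many ends and embeds in $\Gamma$. (4) A non-trivial element of $G$ translates a line in $\Gamma$. If $\Gamma$ has a third end, then some ray meets this line only in its initial vertex, and the translates of the ray determine infinitely many ends.

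The following fact will be used both to construct the action and to show that it is free.

\begin{prop}[Surface Lemma]
Let $J=J_v$, let $\Sigma$ be a proper surface in $W$, and let $R\supseteq J$ be compact. Then some loop in $W-(R\cup\Sigma)$ does not die in $W-J$.
\end{prop}

\noindent\textbf{Proof:} Suppose they all die. Choose a compact 3-manifold $C$ with $R\subseteq\inte C$ and $\partial C$ transverse to $\Sigma$. The circles of $\partial C\cap\Sigma$ split $\partial C$ into compact, connected, oriented surfaces $F_i$. Every loop in $F_i$ can be pushed into $\inte F_i$, and so dies in $W-J$. Span each of the circles by a singular disk in $W-J$, and cap off the $F_i$ with these disks to get closed singular surfaces $\widehat F_i$. Each disk is used twice, with opposite orientations, so
\[
[\partial C]=\sum_i[\widehat F_i]\quad\text{in }H_2(W-J).
\]
Since $\pi_1(F_i)\to\pi_1(\widehat F_i)$ is onto, $\widehat F_i$ lifts to the universal cover of $W-J$. There $H_2\cong\pi_2=0$ by Proposition 2.1(1). Hence $[\partial C]=0$ in $H_2(W-J)$. But for $x\in J$ the class $[\partial C]$ generates $H_2(W-x)\cong H_3(W,W-x)\cong\mathbf Z$, a contradiction. $\Box$

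\begin{prop}
Let $E$ be a summing plane and $K\subseteq W$ a compact, connected 3-manifold.
\begin{enumerate}
\item If $E$ separates $J_v$ from $K$, then $J_v\not\preceq K$. In particular $J_v\preceq J_u$ only if $v=u$.
\item If $E$ separates $J_u$ from $J_v$, and $J_u\preceq K$ and $J_v\preceq K$, then $E$ cuts $K$. In particular $E_e$ cuts $L_e$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof:} (1) Suppose $R$ is a compact set which shows that $J_v\preceq K$. A loop in $W-(R\cup E)$ dies on its own side of $E$. So it dies either in $W-J_v$ or in $W-K$, and in the second case it dies in $W-J_v$ as well. This contradicts the Surface Lemma.

(2) Otherwise Proposition 2.2 moves $K$ to a set $K'\sim K$ on one side of $E$. This contradicts (1) for $u$ or for $v$. $\Box$

\bigskip

Strong aplanarity enters only through the next result.

\begin{prop}[Plane Lemma]
If a plane $P$ in $W$ cuts each of the compact sets $A$ and $B$, then some summing plane meets both $A$ and $B$.
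\end{prop}

\noindent\textbf{Proof:} Put $P$ in general position with respect to $\EE$, and let $K=A\cup B$. We shall find a rim of $P$ around $K$ which either dies in $W-K$ or is homotopic in $W-K$ into a summing plane $E$. This suffices. Indeed, the rim dies in neither $W-A$ nor $W-B$, so the second alternative holds and the simply connected set $E$ meets both $A$ and $B$.

The set $P\cap\EE$ is a locally finite union of disjoint lines and circles. Consider the disks in $P$ bounded by the circles. If they include an infinite increasing sequence, then this sequence exhausts $P$. In that case some rim around $K$ lies in $\EE$, and we are done.

Otherwise each disk lies in a maximal one. The maximal disks $\Delta_i$ are disjoint and form a locally finite family. Let $D_i$ be the disk in $\EE$ bounded by $\partial\Delta_i$. The $D_i$ also form a locally finite family. If not, then infinitely many of them meet some disk $D$ in some $E_e$, and we may assume $D\supseteq E_e\cap L_e$. For one of these $\Delta_i$ misses $D\cup L_e$. Then $D\subseteq\inte D_i$, so $\partial D_i$ is a rim of $E_e$ around $L_e$, and it bounds $\Delta_i$ in $W-L_e$. This contradicts Proposition 3.3(2).

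We now remove the circles by disk swapping. Take a bicollar $\EE\times[-1,1]$ which meets $P$ in $(P\cap\EE)\times[-1,1]$. One half of the annulus $\partial\Delta_i\times[-1,1]$ lies outside $\Delta_i$. Let $t_i$ be the level in that half with $|t_i|=1/(n_i+1)$, where $n_i$ is the number of $D_j$ contained in $D_i$. Enlarge $\Delta_i$ along the annulus to a disk $\Delta_i^+$ with boundary $\partial\Delta_i\times\{t_i\}$. Form $P'$ from $P$ by replacing each $\Delta_i^+$ with $D_i\times\{t_i\}$. If $D_j\subseteq\inte D_i$, then $|t_j|>|t_i|$. So the new disks are disjoint, and every circle in which $P$ meets $(\inte D_i)\times\{t_i\}$ has been removed with some $\Delta_j^+$. By local finiteness $P'$ is a plane in $W$. It meets $\EE$ only in lines.

If $P'$ misses $\EE$, then it lies in some $V_v$ and (A1) applies. If $P'$ meets $\EE$, then every component of every $P'\cap V_v$ is a partial plane. The collars given by (A2) form a bicollar of $\EE$, and $P'$ lies in one component of it. In either case $P'$ lies in a closed subset $N$ of $W$ which is either a halfspace or a product $\R^2\times[a,b]$ having one level in a summing plane $E$. The set $N\cap K$ is compact. Therefore every loop in $P'$ outside a sufficiently large compact set either dies in $N-K$ or slides vertically in $N-K$ into $E$.

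Finally, the $\Delta_i^+$ are disjoint and locally finite, so $P$ contains arbitrarily large disks whose boundaries miss all of them. These boundaries lie in $P'$, and a sufficiently large one is the required rim. $\Box$

\begin{prop}
For every homeomorphism $g$ of $W$ and every vertex $v$ there is a unique vertex $gv$ with $g(J_v)\sim J_{gv}$. This defines a simplicial action of the homeomorphisms of $W$ on $\Gamma$.
\end{prop}

\noindent\textbf{Proof:} By the Plane Lemma with $A=B=J_v$, no plane cuts $J_v$. Hence no plane cuts $g(J_v)$, and Proposition 2.2 moves $g(J_v)$ into some $W_w$. Proposition 2.1(2) then gives $g(J_v)\preceq J_w$. In the same way $g^{-1}(J_w)\preceq J_u$ for some $u$. Thus
\[
J_v\preceq g^{-1}(J_w)\preceq J_u .
\]
By Proposition 3.3(1) we have $u=v$, so $g(J_v)\sim J_w$, and $w$ is unique. Uniqueness implies that we have an action on the vertices.

Deleting an edge of $\Gamma$ partitions the vertices into two sets, and the distance between two vertices is the number of these partitions which separate them. So it is enough to show that the action permutes these partitions. Let $\{X,Y\}$ be the partition given by an edge $f$. Suppose $e=uv$ is an edge with $u\in g^{-1}X$ and $v\in g^{-1}Y$. Then $E_f$ separates $J_{gu}$ from $J_{gv}$, and $J_{gu}\preceq g(L_e)$ and $J_{gv}\preceq g(L_e)$. By Proposition 3.3(2), $E_f$ cuts $g(L_e)$, that is, the plane $g^{-1}(E_f)$ cuts $L_e$. No summing plane meets two of the $L_e$, so by the Plane Lemma there is at most one such edge $e$. Since $\Gamma$ is connected there is exactly one, and $\{g^{-1}X,g^{-1}Y\}$ is the partition it determines. $\Box$

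\bigskip

It remains to show that a non-trivial $g\in G$ fixes no vertex. Suppose $gv=v$, and let $J=J_v$. Then $J\preceq g(J)$; let $R$ be a compact set which shows this. Let $p:W\to Q=W/\langle g\rangle$ be the quotient map. Choose a compact 3-manifold $Z\subseteq Q$ containing $p(R)$, and let $O=p^{-1}(Z)$. We show that all sufficiently distant loops which miss the proper surface $\partial O$ die in $W-J$.

First let $\gamma$ be a loop in $W-O$. It misses every $g^i(R)$, so if it dies in $W-g^{i+1}(J)$, then it dies in $W-g^i(J)$. Now $\gamma$ bounds a singular disk in $W$, and this disk misses $g^i(J)$ for large $i$. By downward induction $\gamma$ dies in $W-J$.

Next consider loops in $O$. Since $g$ has infinite order, $Q$ is homotopy equivalent to a circle, so its identity map is homotopic to a map which factors through $S^1$. Lift this homotopy to a homotopy $\Phi_t$ of $W$ starting at the identity. Then $\Phi_t$ commutes with $g$, and $\Phi_1$ factors as
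\[
W\xrightarrow{\ \alpha\ }\R\xrightarrow{\ \beta\ }W .
\]
Write $O=\bigcup_i g^i(T)$ with $T$ compact. The track of $g^i(T)$ under $\Phi$ is the image under $g^i$ of the compact track of $T$, so it meets $J$ for only finitely many $i$. Let $R'$ be the union of $J$ and these finitely many $g^i(T)$. A loop $\gamma$ in $O-R'$ is homotopic in $W-J$ to $\beta\alpha\gamma$. The loop $\alpha\gamma$ dies in its own image, which is an interval. Hence $\beta\alpha\gamma$ dies in its own image, which misses $J$.

Thus every loop in $W-(R'\cup\partial O)$ dies in $W-J$. This contradicts the Surface Lemma and completes the proof of Theorem 3.1. $\Box$

\bigskip

For strong end sums along locally finite trees our action is the one constructed in \cite{free}. Indeed, if $g$ is isotopic to $h$ and $h(V_v)=V_w$, then isotopy extension gives $g(J_v)\sim h(J_v)\preceq J_w$, so $gv=w$.

\begin{thebibliography}{99}

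\bibitem{Br}
M. Brown, {\it The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961), 812--814.

\bibitem{Ed}
C. H. Edwards, {\it Open 3-manifolds which are simply connected at infinity}, Proc. Amer. Math. Soc. 14 (1963), 391--395.

\bibitem{GG}
R. Geoghegan and C. Guilbault, {\it Topological properties of spaces admitting free group actions}, J. Topology 5 (2012); arXiv:1005.2766.

\bibitem{GGM}
R. Geoghegan, C. Guilbault, and M. Mihalik, {\it Topological properties of spaces admitting a coaxial homeomorphism}, arXiv:1611.01807.

\bibitem{He}
J. Hempel, {\it 3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press (1976).

\bibitem{Mo}
E. E. Moise, {\it Affine structures in 3-manifolds. V. The triangulation theorem and Hauptvermutung}, Ann. of Math. 56 (1952), 96--114.

\bibitem{genus}
R. Myers, {\it Contractible open 3-manifolds which are not covering spaces}, Topology 27 (1988), 27--35.

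\bibitem{endsum}
R. Myers, {\it End sums of irreducible open 3-manifolds}, arXiv:math/9605220.

\bibitem{cover}
R. Myers, {\it Contractible open 3-manifolds which non-trivially cover only non-compact 3-manifolds}, Topology 38 (1999), 85--94.

\bibitem{free}
R. Myers, {\it Contractible open 3-manifolds with free covering translation groups}, arXiv:math/9612214.

\bibitem{red}
R. Myers, {\it End reductions and covering translations of contractible open 3-manifolds}, arXiv:math/0209397.

\bibitem{TW}
F. Tinsley and D. Wright, {\it Some contractible open manifolds and coverings of manifolds in dimension three}, Topology Appl. 77 (1997).

\bibitem{Wl}
C. T. C. Wall, {\it Open 3-manifolds which are 1-connected at infinity}, Quart. J. Math. Oxford Ser. (2) 16 (1965), 263--268.

\bibitem{Wi}
B. Winters, {\it Properly homotopic nontrivial planes are parallel}, Topology Appl. 48 (1992), 235--243.

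\bibitem{Wr}
D. Wright, {\it Contractible open manifolds which are not covering spaces}, Topology 31 (1992), 281--291.

\end{thebibliography}
\end{document}
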